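\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Hermitian metrics of constant mixed curvature]{On Hermitian metrics of constant nonpositive mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed curvature of a Hermitian metric is a combination $\alpha\,{\rm Ric}+\beta H$ of its Chern--Ricci curvature and its holomorphic sectional curvature. Tang conjectured that on a compact manifold it can be a nonzero constant only if the metric is K\"ahler. For $\alpha\ge0$, $\beta>0$ and negative constants, we prove this for every Hermitian metric on a manifold of K\"ahler type, and for SKT metrics on any compact complex manifold. We also show that a compact SKT second-Chern--Einstein manifold with negative Einstein factor is K\"ahler--Einstein.
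\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\ge2$, and let $g$ be a Hermitian metric on $M$ with fundamental form $\omega$. The curvature $R$ of the Chern connection has a {\em first} and a {\em second Chern--Ricci} contraction,
$$
\rho_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}\,,\qquad \rho^{(2)}_{i\bar j}=g^{k\bar l}R_{k\bar li\bar j}\,.
$$
For real numbers $\alpha,\beta$, the {\em mixed curvature} of $g$ in the direction of a $(1,0)$-vector $v$ is
$$
\mathcal C_{\alpha,\beta}(v)=\alpha\,\frac{\rho(v,\bar v)}{|v|^2}+\beta H(v)\,,\qquad H(v)=\frac{R(v,\bar v,v,\bar v)}{|v|^4}\,.
$$
It is {\em pointwise constant} when it depends only on the base point of $v$. The metric is {\em second-Chern--Einstein} if $\rho^{(2)}=\lambda g$ for a function $\lambda$, and it is {\em SKT} if $\partial\bar\partial\omega=0$. We say that $M$ is {\em of K\"ahler type} if it carries some K\"ahler metric, which need not be related to $g$.

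Mixed curvature was introduced for K\"ahler metrics by Chu, Lee and Tam \cite{CLT}. They showed that its negativity, for positive $\alpha$ and $\beta$, makes the canonical bundle $K_M$ ample. This extended the theorem of Wu--Yau and Tosatti--Yang \cite{WY,TY} and answered a question of Ni on the $k$-Ricci curvature \cite{Ni}. For a non-K\"ahler metric $\mathcal C_{\alpha,\beta}$ does not determine $R$, and the following was proposed by Tang \cite{Ta1}.

\medskip
\noindent{\bf Conjecture.} {\em A Hermitian metric on a compact complex manifold whose mixed curvature is a nonzero constant is K\"ahler.}
\medskip

For $\alpha=0$ this is the classical conjecture on constant holomorphic sectional curvature. It was proved for surfaces in \cite{BG,ADM}. For negative constants, Tang \cite{Ta2} proved it for SKT metrics on manifolds of K\"ahler type, and Qin and Tian \cite{QT} for all metrics on manifolds in the Fujiki class. Wang and Zheng \cite{WZ} have now settled the case $\alpha=0$ in general. For $\alpha\beta\ne0$, the results known to us concern surfaces and some locally conformally K\"ahler manifolds \cite{Ta1}, and certain invariant or Bismut torsion-parallel metrics \cite{CZ1}.

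Our first theorem holds in every dimension and puts no condition on the torsion of $g$.

\begin{theorem}\label{main}
Let $M$ be of K\"ahler type and let $\alpha\ge0$, $\beta>0$. If a Hermitian metric $g$ on $M$ has $\mathcal C_{\alpha,\beta}$ equal to a constant $c\le0$, then $g$ is K\"ahler. It has constant negative holomorphic sectional curvature if $c<0$, and it is flat if $c=0$.
\end{theorem}

For SKT metrics we need no hypothesis on $M$, and the constant may be replaced by a function. This is a weaker assumption, since Schur's lemma fails for general Hermitian metrics \cite{CCN}. The argument also applies to the question of whether a compact non-K\"ahler second-Chern--Einstein manifold can have negative Einstein factor (see \cite{ACS,AP}). Gauduchon and Ivanov \cite{GI} showed that this cannot happen on a surface.

\begin{theorem}\label{skt}
Let $g$ be an SKT metric on a compact complex manifold $M$.
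\begin{itemize}
\item[(i)] If $\alpha\ge0$, $\beta>0$ and $\mathcal C_{\alpha,\beta}$ is pointwise constant and negative, then $g$ is K\"ahler with constant negative holomorphic sectional curvature.
\item[(ii)] If $\rho^{(2)}=\lambda g$ for a negative function $\lambda$, then $g$ is K\"ahler--Einstein.
\end{itemize}
\end{theorem}

We do not settle the whole conjecture. The proofs do not cover positive constants, parameters with $\alpha\beta<0$, or non-SKT metrics on manifolds which are not of K\"ahler type.

As in \cite{Ta2,QT}, we prove Theorem \ref{main} by comparing $g$ with a K\"ahler--Einstein metric. To handle the Ricci term we first multiply $g$ by a power of the ratio of the two volume forms; a similar correction appears in \cite{CLT}. For Theorem \ref{skt} we bound the volume of $K_M$ from both sides, using the recent solution \cite{STv} of the Streets--Tian conjecture.

\section{Proof of Theorem \ref{main}}

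We identify a Hermitian tensor $A_{j\bar k}$ with the real form $iA_{j\bar k}\,dz^j\wedge d\bar z^k$. Our conventions are
$$
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}\,,\qquad
T_{ik\bar l}=\partial_ig_{k\bar l}-\partial_kg_{i\bar l}\,,
$$
and $\eta=\eta_i\,dz^i$ with $\eta_i=g^{k\bar l}T_{ki\bar l}$. Thus $\rho=-\ddb\log\det g$, and $-\rho$ represents $2\pi c_1(K_M)$. We write $s=\tr_g\rho=\tr_g\rho^{(2)}$. Differentiating $\eta$ gives
\begin{equation}\label{bianchi}
\partial_{\bar j}\eta_i=\rho_{i\bar j}-g^{k\bar l}R_{k\bar ji\bar l}\,.
\end{equation}
For a $(1,0)$-form $\xi$ put $\dv\xi=g^{i\bar j}\partial_{\bar j}\xi_i$. Since $\partial_{\bar j}(g^{i\bar j}\det g)=-g^{i\bar j}\bar\eta_j\det g$, integration by parts gives
$$
\int_Mw\dv\xi\;\omega^n=\int_Mw\,(\xi,\eta-\partial\log w)_g\,\omega^n
$$
for every positive smooth function $w$. In particular (compare \cite[\S3]{CZ2}),
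\begin{equation}\label{square}
\int_Mw\dv(\eta-\partial\log w)\,\omega^n=\int_Mw\,|\eta-\partial\log w|^2\,\omega^n\ge0\,.
\end{equation}

Set $a=\alpha/\beta\ge0$ and $b=(n+1)a+2$. After replacing $c$ by $c/\beta$, the curvature assumption becomes
\begin{equation}\label{mixed}
R(v,\bar v,v,\bar v)+a\,\rho(v,\bar v)\,|v|^2=c\,|v|^4\,.
\end{equation}
On the unit sphere of $\mathbb C^n$ the mean value of $v^i\bar v^jv^k\bar v^l$ is
\begin{equation}\label{mean}
\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n(n+1)}\,.
\end{equation}
Averaging \eqref{mixed} over the $g$-unit vectors and using the trace of \eqref{bianchi}, we get
\begin{equation}\label{scalar}
b\,s-\dv\eta=n(n+1)\,c\,.
\end{equation}

The proof rests on two lemmas. The first one collects known results.

\begin{lemma}\label{nef}
Let $M$ be of K\"ahler type, and assume that $\deg f^*K_M>0$ for every nonconstant holomorphic map $f\colon\mathbb P^1\to M$. Then $K_M$ is nef. If in addition $K_M^n>0$, then $K_M$ is ample.
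\end{lemma}

\begin{proof}
By Ou \cite{Ou} and Cao--H\"oring \cite{CH}, a compact K\"ahler manifold whose canonical bundle is not nef contains a rational curve of negative canonical degree. So $K_M$ is nef. If $K_M^n>0$, then $K_M$ is big \cite{DP}, hence $M$ is projective and $K_M$ is semiample by the base point free theorem. If the resulting birational morphism were not finite, it would contract a rational curve \cite{Ka}. That curve would have canonical degree zero.
\end{proof}

Given a K\"ahler metric $g_0$, we denote by $\omega_0$, $\nabla$, $R^0$ and $\rho_0$ its fundamental form, connection, curvature and Ricci form. We put
$$
m=\Big(\frac{\omega^n}{\omega_0^n}\Big)^{1/n},\qquad S=\frac1n\tr_{g_0}g\,,\qquad h=m^{na}\,g\,.
$$
By the inequality between arithmetic and geometric means,
\begin{equation}\label{amgm}
S\ge m\,,\qquad \tr_g g_0\ge n/m\,,
\end{equation}
and $S=m=1$ holds only if $g=g_0$.

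\begin{lemma}\label{comparison}
Let $g$ satisfy \eqref{mixed} and let $g_0$ be a K\"ahler metric on $M$.
\begin{itemize}
\item[(i)] If $c=-b/(n+1)$ and $\rho_0\ge-\omega_0$, then
$$
\int_Mm^{na}\,(S-1)\,\omega_0^n\le0\,.
$$
\item[(ii)] If $c=0$ and $\rho_0=0$, then $g_0$ is flat and $\nabla g=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\ddb\log m^n=\rho_0-\rho$, equation \eqref{mixed} shows that the Chern curvature of $h$ satisfies
$$
R^h(v,\bar v,v,\bar v)=c\,m^{na}|v|_g^4-a\,\rho_0(v,\bar v)\,|v|_h^2\,.
$$
On the other hand, a computation in normal coordinates for $g_0$ gives
$$
R^h_{i\bar jk\bar l}=-\nabla_{\bar j}\nabla_ih_{k\bar l}+h^{p\bar q}\,\nabla_ih_{k\bar q}\,\nabla_{\bar j}h_{p\bar l}+(R^0)_{i\bar jk}{}^p\,h_{p\bar l}\,.
$$
Define the $(1,0)$-vector $B(v)$ by $h(B(v),\bar w)=(\nabla_vh)(v,\bar w)$. Then
\begin{equation}\label{pointwise}
\begin{aligned}
c\,m^{na}|v|_g^4={}&-(\nabla_{\bar v}\nabla_vh)(v,\bar v)+|B(v)|_h^2\\
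&+h\big(R^0(v,\bar v)v,\bar v\big)+a\,\rho_0(v,\bar v)\,|v|_h^2\,.
\end{aligned}
\end{equation}

Let $\langle\,\cdot\,\rangle$ denote the mean over the $g_0$-unit vectors at a point, so that $\langle|v|_g^2\rangle=S$. By \eqref{mean}, the mean of the first term on the right of \eqref{pointwise} is a divergence for $g_0$, and it integrates to zero against $\omega_0^n$. Put $\varepsilon=1$ in case (i) and $\varepsilon=0$ in case (ii), so that $\rho_0\ge-\varepsilon\omega_0$. The K\"ahler symmetries of $R^0$ and the positivity of $h$ give
$$
\big\langle h(R^0(v,\bar v)v,\bar v)\big\rangle=\frac{2}{n(n+1)}\,(\rho_0,h)_{g_0}\ge-\frac{2\varepsilon}{n+1}\,m^{na}S\,.
$$
The mean of the last term of \eqref{pointwise} is at least $-a\varepsilon\,m^{na}S$. Therefore
\begin{equation}\label{integral}
\int_Mm^{na}\Big(c\,\big\langle|v|_g^4\big\rangle+\frac{\varepsilon b}{n+1}\,S\Big)\,\omega_0^n\ge\int_M\big\langle|B(v)|_h^2\big\rangle\,\omega_0^n\ge0\,.
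\end{equation}

In case (i) this says that $\int_Mm^{na}\big(\langle|v|_g^4\rangle-S\big)\,\omega_0^n\le0$. The claim follows because
$$
\big\langle|v|_g^4\big\rangle-S\ge S^2-S\ge S-1\,.
$$

In case (ii) the left side of \eqref{integral} vanishes, so $B=0$. This means that $\nabla_ih_{k\bar l}$ is skew in $i,k$, and the same is then true of $\nabla_{\bar j}\nabla_ih_{k\bar l}$. Hence \eqref{pointwise} reduces to $h(R^0(v,\bar v)v,\bar v)=0$. Take a $g_0$-unitary frame in which $h$ is diagonal, with eigenvalues $h_j>0$. Polarization gives $(h_j+h_l)R^0_{i\bar jk\bar l}=0$, so $g_0$ is flat.

By Bieberbach's theorem a finite cover of $(M,g_0)$ is a flat complex torus. Let $v$ be a constant $(1,0)$-vector field on it. Since $B(v)=0$, the real function $h(v,\bar v)$ is annihilated by $v+\bar v$. For a dense set of $v$ the orbits of $v+\bar v$ are dense, and then $h(v,\bar v)$ is constant. By continuity in $v$ we obtain $\nabla h=0$. In particular $\det h/\det g_0=m^{n(na+1)}$ is constant. Thus $m$ is constant and $\nabla g=0$.
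\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $f\colon\mathbb P^1\to M$ be a nonconstant holomorphic map. Away from the zeros of $df$, the Gauss equation gives $-\ddb\log|f'|^2\le H(f')\,f^*\omega$. The integral of the left side is at least $4\pi$. By \eqref{mixed},
$$
4\pi\le c\int_{\mathbb P^1}f^*\omega+2\pi a\deg f^*K_M\,.
$$
As $c\le0$ and $a\ge0$, it follows that $\deg f^*K_M>0$. So Lemma \ref{nef} applies and $K_M$ is nef.

\smallskip
{\em The case $c=0$.} By Gauduchon's theorem \cite{Ga} there is a function $w>0$ with $\partial\bar\partial(w\,\omega^{n-1})=0$. Then $\int_Mw\dv(\partial\log w)\,\omega^n=0$, so \eqref{square} and \eqref{scalar} give
$$
\int_M\rho\wedge w\,\omega^{n-1}=\frac1{nb}\int_Mw\dv\eta\;\omega^n\ge0\,.
$$
Since $K_M$ is nef, there is a positive current of the form $-\rho+\ddb\varphi$. Its pairing with $w\,\omega^{n-1}$ is nonpositive, so it vanishes. Hence $c_1(M)=0$ in real cohomology, and $M$ has a Ricci-flat K\"ahler metric $g_0$ \cite{Yau}. Lemma \ref{comparison}(ii) shows that $g$ is K\"ahler and flat.

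\smallskip
{\em The case $c<0$.} Rescale $g$ so that $c=-b/(n+1)$. We first show that $K_M$ is ample, using the family of metrics of \cite{WY,TY} as in \cite{DT}. Fix a K\"ahler form $\kappa$. For $0<t\le1$ the class of $t\kappa-\rho$ is K\"ahler. By the Aubin--Yau theorem \cite{Yau} there is a function $u_t$ with
$$
\omega_t:=t\kappa-\rho+\ddb u_t>0\,,\qquad \omega_t^n=e^{u_t}\omega^n\,.
$$
The Ricci form of $\omega_t$ is $-\omega_t+t\kappa\ge-\omega_t$. Lemma \ref{comparison}(i), applied to $\omega_0=\omega_t$, gives a point where $m\le S\le1$. Here $m^n=e^{-u_t}$, so $\sup u_t\ge0$.

The functions $u_t$ are $C\kappa$-plurisubharmonic for a constant $C$ independent of $t$. Hence $u_t-\sup u_t$ is bounded in $L^1(M)$. By Jensen's inequality, $\int_M\omega_t^n=\int_Me^{u_t}\omega^n$ has a positive lower bound independent of $t$. Letting $t\to0$ gives $K_M^n>0$, and $K_M$ is ample by Lemma \ref{nef}.

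Now let $g_0$ be the K\"ahler--Einstein metric with $\rho_0=-\omega_0$. Then $\rho=-\omega_0-\ddb\log m^n$, and \eqref{scalar} becomes
$$
b\,(n-\tr_gg_0)=\dv\big(\eta+\partial\log m^{nb}\big)\,.
$$
Apply \eqref{square} with $w=m^{-nb}$, and use \eqref{amgm} together with $\omega^n=m^n\omega_0^n$. The result is
\begin{equation}\label{reverse}
\int_Mm^{-N}(m-1)\,\omega_0^n\ge0\,,\qquad N=n(b-1)+1>0\,.
\end{equation}
Subtracting \eqref{reverse} from the inequality of Lemma \ref{comparison}(i), we obtain
$$
\int_M\Big(m^{na}(S-m)+\big(m^{na}-m^{-N}\big)(m-1)\Big)\,\omega_0^n\le0\,.
$$
Both summands are nonnegative, and the second vanishes only where $m=1$. So $S=m=1$ everywhere and $g=g_0$. Finally, \eqref{mixed} gives $H=c+a=-2/(n+1)$.
\end{proof}

\begin{remark}
For $c=0$ the hypothesis on $M$ cannot be dropped, since the Iwasawa manifold carries a non-K\"ahler Chern flat metric. Neither can one allow $\beta=0$: on a complex torus every Hermitian metric with constant determinant has $\rho=0$.
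\end{remark}

\section{Proof of Theorem \ref{skt}}

We shall use the following statement, which was asked in \cite{ST}.

\begin{lemma}[\cite{STv}]\label{hs}
If a compact complex manifold carries a closed real $2$-form whose $(1,1)$-part is positive definite, then it is of K\"ahler type.
\end{lemma}

\begin{lemma}\label{volume}
Let $g$ be a Hermitian metric on a compact complex manifold $M$. Assume that there are a real $1$-form $\vartheta$, a smooth function $\mu>0$ and a semipositive $(1,1)$-form $P$ such that
$$
-\rho+(d\vartheta)^{1,1}=\mu\,\omega+P\,,\qquad s\ge-n\mu\,.
$$
Then $P=0$.
\end{lemma}

\begin{proof}
Write the closed form $\Omega=-\rho+d\vartheta$ as $\psi+\sigma+\bar\sigma$, where $\psi=\mu\omega+P>0$ and $\sigma$ has type $(2,0)$. Each form $\psi^{n-2k}\wedge\sigma^k\wedge\bar\sigma^k$ is nonnegative. Expanding $\Omega^n$ as in \cite{DiPo} and using Stokes' theorem, we find
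\begin{equation}\label{lower}
\int_M(-\rho)^n=\int_M\Omega^n\ge\int_M(\mu\omega+P)^n\ge\int_M\mu^n\omega^n\,.
\end{equation}
The last inequality is strict unless $P=0$. It is therefore enough to prove that $\int_M(-\rho)^n\le\int_M\mu^n\omega^n$.

By Lemma \ref{hs} there is a K\"ahler form $\kappa$ on $M$, which we scale so that $\kappa\le\psi$. Let $Y\subset M$ be an irreducible analytic set of dimension $r\ge1$ and let $\kappa'$ be any K\"ahler form. Then
$$
\int_Y(-\rho-\kappa)\wedge(\kappa')^{r-1}=\int_Y(\psi-\kappa)\wedge(\kappa')^{r-1}\ge0\,.
$$
By Demailly and P\u aun \cite{DP}, these inequalities for all $Y$ and $\kappa'$ characterize nef classes. So $[-\rho-\kappa]$ is nef and $[-\rho]$ is a K\"ahler class.

Yau's theorem \cite{Yau} now gives a function $u$ and a constant $A>0$ with
$$
\omega_1:=-\rho+\ddb u>0\,,\qquad \omega_1^n=A^n\mu^n\omega^n\,.
$$
At a maximum point of $u$ we have
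$$
nA\mu\le\tr_g\omega_1\le-s\le n\mu\,.
$$
Hence $A\le1$, and $\int_M(-\rho)^n=\int_M\omega_1^n\le\int_M\mu^n\omega^n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{skt}$]
The condition $\partial\bar\partial\omega=0$ says that the second derivatives of $g$ cancel when $R_{i\bar jk\bar l}$ is skew-symmetrized in $i,k$ and in $j,l$. In a unitary frame it reads
\begin{equation}\label{SKT}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}-R_{i\bar lk\bar j}+R_{k\bar li\bar j}=\sum_qT_{ik\bar q}\,\overline{T_{jl\bar q}}\,.
\end{equation}
Define Hermitian tensors $Q$ and $F$ by
$$
Q_{i\bar j}=\sum_{k,q}T_{ik\bar q}\,\overline{T_{jk\bar q}}\,,\qquad F=\big(d(i\bar\eta-i\eta)\big)^{1,1}.
$$
Then $Q\ge0$, and $Q=0$ exactly when $g$ is K\"ahler. By \eqref{bianchi} and its conjugate,
\begin{equation}\label{cross}
\sum_k\big(R_{k\bar ji\bar k}+R_{i\bar kk\bar j}\big)=2\rho_{i\bar j}-F_{i\bar j}\,.
\end{equation}
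Setting $l=k$ in \eqref{SKT} and summing, we obtain the well-known identity (see e.g. \cite{ST})
\begin{equation}\label{ricci}
-\rho+F=-\rho^{(2)}+Q\,.
\end{equation}
Its trace gives $\tr_gF=\tr_gQ=|T|^2$.

\smallskip
We begin with (ii). Here $s=n\lambda$, so by \eqref{ricci} Lemma \ref{volume} applies with $\mu=-\lambda$ and $P=Q$. Thus $g$ is K\"ahler and $\rho=\lambda\omega$. Since $\rho$ is closed and $n\ge2$, the function $\lambda$ is constant.

\smallskip
In case (i), equation \eqref{mixed} holds with a negative function $c$. Its polarization is
\begin{multline*}
R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}
+a\big(\rho_{i\bar j}\delta_{kl}+\rho_{k\bar j}\delta_{il}+\rho_{i\bar l}\delta_{kj}+\rho_{k\bar l}\delta_{ij}\big)\\
=2c\,\big(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}\big)\,.
\end{multline*}
Set $l=k$ and sum. By \eqref{cross} and \eqref{ricci}, the four curvature terms add up to $4\rho-2F+Q$. Hence
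$$
4\rho-2F+Q+a\big((n+2)\rho+s\,\omega\big)=2(n+1)\,c\,\omega\,.
$$
With $p=(n+2)a+4$, this can be written as
\begin{equation}\label{einstein}
-\rho+\frac2p\,F=\mu\,\omega+\frac1p\,Q\,,\qquad p\mu=as-2(n+1)c\,.
\end{equation}
The trace of the first equation is
$$
s=-n\mu+\frac1p\,|T|^2\ge-n\mu\,.
$$
Inserting this expression for $s$ in the second equation gives
$$
(p+na)\,\mu=\frac ap\,|T|^2-2(n+1)c>0\,.
$$
So Lemma \ref{volume} applies with $P=Q/p$, and $g$ is K\"ahler. Then $F=0$, and \eqref{einstein} gives $\rho=-\mu\omega$. As before $\mu$ is constant, and so is $c$. By \eqref{mixed}, $H=c+a\mu=-2\mu/(n+1)$ is a negative constant.
\end{proof}

\begin{remark}
Part (ii) fails for positive Einstein factors. The standard metric $|z|^{-2}\sum_j dz^j\otimes d\bar z^j$ on a Hopf surface is SKT and satisfies $\rho^{(2)}=g$.
\end{remark}

\end{document}
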